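# On the threshold for the Maker-Breaker clique-factor game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maker and Breaker take turns claiming edges of the random graph $G_{n,p}$, and Maker wins if she obtains $n/r$ vertex-disjoint copies of $K_r$. We determine the threshold of this game for every $r\ge3$. Our main result is that for triangles the threshold is sharp and lies at $p=n^{-1/2}$, with leading constant one. For $r\ge4$ the threshold is $n^{-2/(r+2)}$.

## 1. Introduction

In a Maker-Breaker game on a graph $G$, two players take turns claiming one free edge of $G$, with Maker going first. Maker wins if her edges contain a prescribed structure, and otherwise Breaker wins. Stojaković and Szabó [18] asked how dense the random graph $G_{n,p}$ has to be for Maker to win. For a target $H$ of fixed size the answer is usually governed by the 2-density
$$m_2(H)=\max\{(e_J-1)/(v_J-2): J\subseteq H,\ v_J\ge3\}.$$

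**Theorem 1** (Nenadov, Steger, Stojaković [15]). *Suppose that $m_2(H)$ is attained by a strictly 2-balanced subgraph which is neither a tree nor a triangle. There are $c,C>0$ such that w.h.p. Maker can build $H$ on $G_{n,p}$ if $p\ge Cn^{-1/m_2(H)}$, and cannot if $p\le cn^{-1/m_2(H)}$.*

Spanning targets are well understood when they are as sparse as a perfect matching, where the threshold is $\log n/n$ [18]. The basic spanning target beyond this range is a *$K_r$-factor*, that is, $n/r$ vertex-disjoint copies of $K_r$. We always assume that $r$ divides $n$.

Johansson, Kahn and Vu [10] found the threshold for the existence of a factor, which for triangles is $n^{-2/3}\log^{1/3}n$. The biased factor game on $K_n$ was studied by Allen, Böttcher, Kohayakawa, Naves and Person [1], who found the threshold bias for $r\in\{3,4\}$ up to a logarithmic factor. Liebenau and Nenadov [13] then found its order for all $r\ge4$. To our knowledge, the threshold on $G_{n,p}$ was not known for any $r\ge3$. For triangles we determine it asymptotically.

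**Theorem 2.** *For every $\varepsilon>0$,*
$$\lim_{n\to\infty}\Pr[\text{Maker wins the $K_3$-factor game on }G_{n,p}]=\begin{cases}1,&p\ge(1+\varepsilon)n^{-1/2},\\0,&p\le(1-\varepsilon)n^{-1/2}.\end{cases}$$
*In the first case Maker needs only $n^{1+o(1)}$ moves.*

At $p=n^{-1/2}$ a giant component appears in the neighbourhood of a vertex. Before that, Breaker can keep a vertex out of all triangles by a pairing. Theorem 2 says that he has no better strategy.

Two things make the 1-statement difficult. First, Breaker need not prevent all triangles. It is enough for him to confine them to a family with a space or divisibility barrier in the sense of Keevash and Mycroft [12]. It turns out that, for every such barrier, the triangles violating it percolate as soon as $np^2>1$.

Second, a typical edge lies in only about one triangle. The sparse blow-up lemma used in [1] requires $p\ge C\sqrt{\log n/n}$. Moreover, the triangles form a hypergraph of density $\Theta(n^{-3/2})$, which Ferber and Kwan [7] identify as the apparent limit of their sparse absorbing method.

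We get around this with *virtual triangles*. Maker maintains a weighted family of vertex sets that she can already tile. For each triple, either owning it would noticeably enlarge this family, or she loses little by pretending to own it. After $n^{1+o(1)}$ moves the triples of the second kind form a dense hypergraph, in which ordinary absorption works.

Larger cliques follow a different formula, so triangles are exceptional here just as in Theorem 1. This case is much easier, thanks to a lemma from [13].

**Theorem 3.** *For every $r\ge4$ there is $C>0$ such that*
$$\lim_{n\to\infty}\Pr[\text{Maker wins the $K_r$-factor game on }G_{n,p}]=\begin{cases}1,&p\ge Cn^{-2/(r+2)},\\0,&p\ll n^{-2/(r+2)}.\end{cases}$$

Section 2 lists our tools. Section 3 shows how Maker wins one triangle of a requested kind, and Section 4 treats matchings in dense hypergraphs. Theorem 2 is proved in Sections 5 and 6, and Theorem 3 in Section 7.

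## 2. Preliminaries

Logarithms are natural, $V=[n]$, and $n$ is large. A *family* is a set of triples from $V$, and a triangle is identified with its vertex set. A set is *matchable* in a family if it is a disjoint union of members of that family.

Until the end of Section 5 we fix $d>1$ and $\gamma\in(0,1/10)$ with $d(1-\gamma)^2>1$, and put
$$p=\sqrt{d/n},\qquad G=G_{n,p},\qquad \Delta=p^3n^2,\qquad D=\lfloor\sqrt n/\log^4n\rfloor .$$

### 2.1. Positional games

Adding edges to the board cannot hurt Maker. As in [4], she has a winning strategy if some random strategy beats each fixed strategy of Breaker with positive probability. In Section 7 we also need a standard balancing lemma, see [3].

**Lemma 4.** *Let $0<\lambda\le1/2$, and let $\mathcal A$ be a collection of subsets of the board with $\sum_{A\in\mathcal A}e^{-\lambda^2|A|}\le1/4$. Then Maker can finish with $(1/2\pm\lambda)|A|$ elements of every $A\in\mathcal A$.*

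*Proof.* Let $a_A$ and $b_A$ count the elements of $A$ held by the two players. Maker greedily minimises
$$\sum_{A}\sum_{\sigma=\pm1}e^{-\lambda^2|A|}(1+\sigma\lambda)^{a_A}(1-\sigma\lambda)^{b_A}.$$
A full round does not increase this sum, and a final unanswered move at most doubles it. So every term ends up at most $1$, which gives $|a_A-b_A|\le2\lambda|A|$. ∎

### 2.2. Matchings, paths and orientations

**Theorem 5** (Frankl–Rödl–Pippenger, in the form of Kahn [11]). *For every $\eta>0$ there is $\eta'>0$ with the following property. If a family has a fractional matching of total weight $W$ in which the triples through any pair have total weight at most $\eta'$, then it has a matching of size at least $(1-\eta)W$.*

**Lemma 6** (see [19, Section 6.4]). *For every $c>0$ there is $c'>0$ with the following property. Every bipartite graph with parts $A,B$ and at least $c|A||B|$ edges has subsets $A'\subseteq A$ and $B'\subseteq B$, of sizes at least $c'|A|$ and $c'|B|$, such that any $a\in A'$ and $b\in B'$ are joined by at least $c'|A||B|$ walks of length three.*

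**Theorem 7** (Thomassen [20]). *An 8-edge-connected multigraph has an orientation with any prescribed out-degrees modulo 3, provided that their sum is congruent to the number of edges.*

### 2.3. Random graphs

We use the inequalities of Chernoff, Hoeffding and Janson and the bounded differences inequality, see [9]. We also need Talagrand's inequality [9, Theorem 2.29]. Suppose that one edge changes $X(G)$ by at most $c$, and that $X\ge b$ can always be certified by at most $s$ edges. Then
$$\Pr[X\le b-t]\,\Pr[X\ge b]\le e^{-t^2/(4c^2s)}.\tag{1}$$

For $B\subseteq V$, let $\operatorname{hv}(B)$ be the set of vertices with at least $D/4$ neighbours in $B$.

**Lemma 8.** *Fix a list of at most $\exp(n^{1.25})$ families, each with at least $n^{2.8}$ triples. Then w.h.p.:*

- **(G1)** *All degrees are at most $2np$, any two vertices have at most $\log n$ common neighbours, and every vertex lies in $(1/2+o(1))\Delta$ triangles.*
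- **(G2)** *If $|B|\le n/\log^5n$, then $|\operatorname{hv}(B)|\le32|B|\log n/D$.*
- **(G3)** *Every family $\mathcal A$ on the list contains at least $(1-o(1))p^3|\mathcal A|$ triangles of $G$.*

*Proof.* (G1) follows from Chernoff's inequality.

If (G2) fails for $B$, then some set $W$ of size $\lceil32|B|\log n/D\rceil\le|B|$ sends at least $k=|W|D/8\ge4|B|\log n$ edges to $B$. This has probability at most $(8e|B|p/D)^k\le e^{-k}$. There are at most $n^{2|B|}$ choices for the two sets, so a union bound applies.

For (G3), Janson's inequality bounds the probability of a relative deficit of $1/\log n$ by $\exp(-\Omega(n^{1.3}/\log^2n))$, and we take a union bound over the list. ∎

## 3. Criteria for claiming a single triangle

Let $\mathcal T$ be a family of triangles of $G$, and let $E(\mathcal T)$ be the set of their edges. We call $\mathcal T$ *winning* if Maker, moving first while $E(\mathcal T)$ is unclaimed, can claim a triangle of $\mathcal T$ within $3\log n$ rounds. We call such a sequence of rounds a *quick win*.

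The *excess* of $\mathcal T$ is $\operatorname{ex}(\mathcal T)=2|\mathcal T|-|E(\mathcal T)|$. Removing a triangle lowers it by at most two. A *circuit* is a cycle in the incidence graph between $\mathcal T$ and $E(\mathcal T)$. A nonempty family without circuits has negative excess. We call $\mathcal T$ *$(K,g)$-sparse* if every edge lies in at most $K$ of its triangles and every circuit has at least $g$ triangles.

**Lemma 9.** *For all $K,\kappa>0$ there is $g$ such that every nonempty $(K,g)$-sparse family with $\operatorname{ex}(\mathcal T)\ge\kappa|\mathcal T|$ is winning.*

*Proof.* A triangle is *alive* if Breaker owns none of its edges. It is *marked* if it is alive and Maker owns one of its edges. Join two alive triangles if they share an unclaimed edge.

Suppose that, on Maker's turn, two marked triangles lie in the same component. She then wins by halving, as in [8]. She takes a shortest path between them and claims the shared edge in its middle. The two halves have no unclaimed edge in common, so one of them survives Breaker's reply. That half is either an induced path with marked ends or a single triangle with two of her edges. Repeating this, she wins in at most $\log_2|\mathcal T|+2$ moves. It remains to reach such a position in two rounds.

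Put $C=4K+2$ and $s=\lceil C/\kappa\rceil$, and let $g$ be large. We argue as in Mader's theorem on highly connected subgraphs. Take a smallest $\mathcal T'\subseteq\mathcal T$ with
$$|\mathcal T'|\ge s\quad\text{and}\quad\operatorname{ex}(\mathcal T')\ge\kappa|\mathcal T'|-C.$$
It exists because $\mathcal T$ has a circuit and so qualifies. As $\operatorname{ex}(\mathcal T')\ge0$, the family $\mathcal T'$ has a circuit too. It cannot be split into two parts of size at least $s$ which share at most $C$ edges, since minimality would then give $\operatorname{ex}(\mathcal T')<\kappa|\mathcal T'|-2C+C$.

Maker plays in $\mathcal T'$. She claims an edge $x$ through which the circuit passes. The two runs of $s$ triangles that follow $x$ along the circuit share only the edge $x$. Hence one of them, $P_1$, survives Breaker's reply.

Next she claims an edge $y$ of the circuit whose two runs $P_2,P_3$ contain no previously claimed edge and no edge of $P_1$. This is possible if $g>2sK(3s+1)$. Breaker's reply spoils at most one of $P_1,P_2,P_3$.

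At most $2K$ triangles are now dead, so every component shares at most $4K+2$ edges with the rest of $\mathcal T'$. The two surviving runs therefore lie in one component, and each contains a marked triangle. ∎

We next describe the families to which Lemma 9 will be applied.

**Definition 10.** Let $V_1,\dots,V_k\subseteq V$ be disjoint, with $a_i=|V_i|/n\ge\alpha$, and let $R\subseteq[k]^3$ be symmetric. Consider the family of all triples $xyz$ with $x\in V_i$, $y\in V_j$, $z\in V_l$ for some $(i,j,l)\in R$. It is an *$\alpha$-pattern* if some nonzero symmetric $f:[k]^2\to[0,\infty)$ satisfies
$$\sum_{l:(i,j,l)\in R}a_l\big(f(i,l)+f(j,l)\big)\ge(1-\gamma)f(i,j)\qquad\text{for all }i,j.\tag{2}$$

**Proposition 11.** *There is $\delta\in(0,1/10)$, and for every $\alpha>0$ there is $\xi(\alpha)\in(0,1/10)$, such that w.h.p.:*

- **(P1)** *For every vertex $v$, the triangles at $v$ form a winning family even after any $2\delta\Delta$ of them are removed.*
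- **(P2)** *For every $\alpha$-pattern, the triangles of $G$ in it form a winning family even after any $2\xi(\alpha)p^3n^3$ of them are removed.*

*Proof.* In (P2), shrink each part so that $a_i$ is rounded down to a multiple of $\gamma\alpha$. Then (2) holds with $(1-\gamma)^2$ in place of $1-\gamma$. There remain boundedly many choices of $k$, $(a_i)$ and $R$, and $e^{O(n)}$ choices of the parts.

Let $\mathcal P$ be one such family, or the family of all triples at a given vertex. Let $\mathcal H$ be the family of triangles of $G$ in $\mathcal P$. Its size has mean $M=p^3|\mathcal P|$ and variance $O(M)$. Here $M=\Theta(n^{3/2})$ in the first case and $M=\Theta(\sqrt n)$ in the second.

Explore $\mathcal H$ from a given edge, as in clique percolation [5]. Up to any fixed depth, w.h.p. every triangle brings a new vertex, and the exploration converges to a Poisson branching process.

- For a pattern, an edge of type $ij$ has $\mathrm{Po}(da_l)$ triangles for each $(i,j,l)\in R$. Each of them produces edges of types $il$ and $jl$. By (2), the mean matrix has spectral radius at least $d(1-\gamma)^2>1$.
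- For a vertex $v$, each edge at $v$ produces $\mathrm{Po}(d)$ new edges at $v$.

Both processes are supercritical. So for a suitable type, of which there are $\Theta(M)$ edges, the root has three triangles with infinite progeny with positive probability.

Call an edge a *hub* of a family if three non-backtracking walks in the incidence graph start at it, begin with distinct triangles, and pass through $r+1$ triangles each. Obtain $\mathcal H_0$ from $\mathcal H$ by deleting every triangle that has an edge in more than $K$ triangles or lies on a circuit with fewer than $g$ triangles.

By the above there is $q>0$ with the following property. For every $r$ there is $K$ such that, for every fixed $g$, the expected number of hubs of $\mathcal H_0$ is at least $2qM$. Fix $r=\lceil8/q\rceil$, then $K$, and then $g$ from Lemma 9 with $\kappa=q/32$. There are at most $|\mathcal H|$ hubs. Hence, with probability at least $q/3$, there are at least $qM$ hubs and $|\mathcal H|\le2M$.

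Assume this event. Let $\mathcal H_j$ consist of the triangles of $\mathcal H_0$ from which, through each of two different edges, a non-backtracking walk continues for $j$ further triangles. These families are nested, so $|\mathcal H_j\setminus\mathcal H_{j+1}|\le2M/r$ for some $j\in[r]$.

Every hub lies in at least three triangles of $\mathcal H_j$. Every triangle of $\mathcal H_{j+1}$ has two edges that lie in other triangles of $\mathcal H_j$. With degrees taken in $\mathcal H_j$, this gives
$$2\operatorname{ex}(\mathcal H_j)=|\mathcal H_j|+\sum_{e\in E(\mathcal H_j)}(\deg e-2)\ge qM-2|\mathcal H_j\setminus\mathcal H_{j+1}|\ge qM/2 .$$

Let $X$ be the largest excess of a $(K,g)$-sparse subfamily of $\mathcal H$ with at most $2M$ triangles. We have shown that $\Pr[X\ge qM/4]\ge q/3$. One edge changes $X$ by at most $2K$, and $6M$ edges certify a lower bound on $X$. By (1),
$$\Pr[X<qM/8]\le e^{-\Omega(M)},$$
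which allows a union bound over all $\mathcal P$. Finally, removing at most $qM/32$ triangles leaves excess at least $qM/16$, and Lemma 9 applies. ∎

## 4. Perfect matchings in dense families

A family $\mathcal Z$ is *$\alpha$-hitting* if it has at least $\xi(\alpha)n^3$ triples in every $\alpha$-pattern. Let $U=U(\mathcal Z)$ be the set of vertices that lie in at least $\delta n^2$ triples of $\mathcal Z$. We call $\mathcal Z$ *rich* if $|U|\ge n-n^{0.9}$ and $\mathcal Z$ is both $\alpha_1$-hitting and $\alpha_2$-hitting, with $\alpha_1,\alpha_2$ from the next lemma.

**Lemma 12.** *There are $\alpha_1,\alpha_2,\eta,c>0$, depending only on $d$, such that the following holds for all sufficiently large $h\le\log n$. Let $\mathcal Z$ be rich. Let $H\subseteq Q\subseteq U$ be uniformly random sets of prescribed sizes $|H|=h$ and $|Q|\le h^2$. With probability at least $1-e^{-ch}$, every $Y\subseteq Q$ with $3\mid|Y|$ and $|Y\triangle H|\le\eta h$ is matchable in $\mathcal Z$.*

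We work inside $U$. The first claim rules out divisibility barriers, using reachability as in [14]. A *switch* for $x,y$ is a set $X$ avoiding both vertices such that $X\cup\{x\}$ and $X\cup\{y\}$ are matchable.

**Claim 13.** *For a suitable $\alpha_1$ there is $s$ such that any two vertices of $U$ have $\Omega(n^{3s-1})$ switches of size $3s-1$. The constants do not depend on $\alpha_2$.*

*Proof.* Call a set *closed* if any two of its vertices have this property for some bounded $s$. We can always increase $s$ by adding triples of $\mathcal Z$ to the switches. Below we combine switches a bounded number of times, and choices with a repeated vertex are always negligible.

Let $\varepsilon_0=\min\{\gamma,\delta\}/2$. Given $W\subseteq U$ with $|W|\ge\varepsilon_0n/2$, join a vertex of $W$ to a pair of vertices if together they form a triple of $\mathcal Z$. Lemma 6 gives a subset of $W$ of size at least $\alpha_1n$, where $\alpha_1=\alpha_1(\gamma,\delta)$, in which any $x,y$ are joined by $\Omega(n^8)$ walks $x,P,u,P',u',P'',y$. The inner part of such a walk is a switch, so this subset is closed. Repeating this, we find disjoint closed sets $V_1,\dots,V_k$ with $a_i=|V_i|/n\ge\alpha_1$ and $\sigma=\sum a_i\ge1-\varepsilon_0$.

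Call a type $(i,j,l)$ *dense* if at least $\xi(\alpha_1)\alpha_1^3n^3$ triples of $\mathcal Z$ have this type. If $(i,j,l)$ and $(i',j,l)$ are both dense, then $V_i\cup V_{i'}$ is closed. Indeed, for $x\in V_i$ and $x'\in V_{i'}$, take triples $uvw$ and $u'v'w'$ of the two types, and switches for the pairs $xu$, $x'u'$, $vv'$ and $ww'$. Their union is a switch for $x,x'$. Merge classes in this way until every pair $(j,l)$ extends to at most one dense type.

Suppose that $k\ge2$. In each of the following cases we find an $\alpha_1$-pattern without dense types. This is impossible, as $\mathcal Z$ is $\alpha_1$-hitting.

- If all $a_i\le\sigma/2$, let $R$ consist of all types that are not dense, and let $f\equiv1$.
- If $a_1>\sigma/2$ and $(1,1,1)$ is not dense, take this type alone, with $f(1,1)=1$.
- If $a_1>\sigma/2$ and $(1,1,1)$ is dense, take the types $(1,1,j)$ with $j\ne1$. Put $f(1,j)=1$ and $f(1,1)=2(\sigma-a_1)/\sigma$. The left side of (2) equals $\sigma f(1,1)$ at $(1,1)$, and it equals $a_1(3\sigma-2a_1)/\sigma\ge\sigma$ at $(1,j)$.

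Unspecified values of $f$ are zero.

Hence $k=1$, and every $x\in U$ lies in at least $\delta n^2/2$ triples $xvw$ with $v,w\in V_1$. Take such triples $xvw$ and $x'v'w'$. Then $v,w,v',w'$, together with switches for $vv'$ and $ww'$, form a switch for $x,x'$. ∎

A set $A$ *absorbs* a triple $X$ disjoint from it if both $A$ and $A\cup X$ are matchable. A member $x'y'z'$ of $\mathcal Z$, together with switches for $xx'$, $yy'$ and $zz'$, absorbs $xyz$. So with $a=9s$ there is $\beta>0$ such that every triple in $U$ is absorbed by at least a $\beta$-fraction of the sequences in $U^a$. Set
$$\eta=\frac{\beta\gamma}{10a(a+6)},\qquad\alpha_2=\frac{\eta^2}{220}.$$
The second claim rules out space barriers.

**Claim 14.** *There is $C$ such that, for any capacities $c_v\in[1-\gamma/2,1]$ on $U$, there are weights $\omega(Z)\in[0,C/n^2]$ on the triples of $\mathcal Z$ in $U$ with*
$$\sum_{Z\ni v}\omega(Z)\le c_v\ \text{ for all }v,\qquad 3\sum_Z\omega(Z)\ge\sum_vc_v-\eta n.$$

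*Proof.* Let $C=3/(\eta\,\xi(\alpha_2))$. If the claim fails, linear programming duality gives $y\in[0,1]^U$ with
$$\sum_vc_vy_v+\frac C{n^2}\sum_Z\Big(1-\sum_{v\in Z}y_v\Big)_+<\frac13\Big(\sum_vc_v-\eta n\Big).\tag{3}$$
Round $1/3-y_v-\eta/20$ down to a multiple $t_v$ of $\eta/20$. Then $|t_v|\le1$ and $\sum c_vt_v\ge\eta n/5$.

There are at most $22/\eta$ level sets of $t$. Discarding those of size below $\alpha_2n$ removes at most $\eta n/10$ vertices. Let $V_1,\dots,V_k$ be the others, with values $t_1,\dots,t_k$, and put $b_l=\sum_{v\in V_l}c_v/n\le|V_l|/n$. Then $\sum b_lt_l>0$ and $\sum b_l\ge1-\gamma$.

Let $R=\{(i,j,l):t_i+t_j+t_l\ge0\}$ and $f(i,j)=(t_i+t_j)_+$. Then $f$ is nonzero. If $t_i+t_j>0$ and $(i,j,l)\notin R$, then $t_i+t_j+2t_l<0$. So whenever $f(i,j)>0$,
$$\sum_{l:(i,j,l)\in R}b_l\big(f(i,l)+f(j,l)\big)\ge\sum_{l=1}^kb_l(t_i+t_j+2t_l)\ge(1-\gamma)f(i,j).$$
Thus $R$ defines an $\alpha_2$-pattern, which contains at least $\xi(\alpha_2)n^3$ triples of $\mathcal Z$. Each of them has $1-\sum_{v\in Z}y_v\ge3\eta/20$. The left side of (3) therefore exceeds $n/3$, a contradiction. ∎

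*Proof of Lemma 12.* We use the absorbing method of [16]. Draw the elements of $Q$ independently from $U$, and let the first $h$ of them form $H$. They are distinct with probability $1-o(1)$, so it suffices to bound the failure probability in this model.

Among the first $h$ positions fix $r=\lfloor\gamma h/(2a)\rfloor$ disjoint groups of size $a$. *Keep* a group if its entries are distinct and form a matchable set. By Chernoff's inequality and a union bound over at most $h^6$ triples of positions, with probability $1-e^{-\Omega(h)}$ every triple in $Q$ is absorbed by at least $\beta r/2$ kept groups.

Let $P$ consist of the entries of $H$ outside the kept groups. Write $u=|U|$, and define $c_v$ so that $v$ occurs in $P$ an expected $c_vh/u$ times. Then $c_v\in[1-\gamma/2,1]$. Take $\omega$ from Claim 14 and set
$$\omega'(xyz)=\frac{(u/h)^2\,\omega(xyz)}{c_xc_yc_z}=O(h^{-2}).$$
Only positions in the same group are dependent. This gives two estimates.

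- For fixed $x$, the load $\sum_{\{y,z\}\subseteq P}\omega'(xyz)$ has mean at most $1+O(1/h)$, and one entry changes it by $O(1/h)$.
- The total weight $W$ of the triples in $P$ has mean $(h/u)\sum\omega(Z)+O(1)$, and one entry changes $W$ and $|P|$ by $O(1)$.

By the bounded differences inequality, with probability $1-e^{-\Omega(h)}$ every vertex of $P$ has load at most $1+\eta$, and $3W\ge|P|-2\eta h$. Every pair carries weight $O(1/h)$. Theorem 5, applied to $\omega'/(1+\eta)$, now gives a matching that misses at most $4\eta h$ vertices of $P$.

Given $Y$, discard the at most $\eta h$ matching triples and kept groups that are not contained in $Y$. At most $(a+5)\eta h$ vertices of $Y$ are left uncovered, and we split them into triples. Since $\beta r/2\ge2(a+6)\eta h$, we can greedily absorb these triples into distinct remaining groups. ∎

## 5. Proof of the 1-statement of Theorem 2

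By monotonicity it suffices to treat $p=\sqrt{d/n}$. Fix a strategy for Breaker, and put
$$\ell=\lceil\log\log n\rceil,\quad\zeta=e^{-\ell^{3/2}},\quad z=\zeta^2,\quad m=\ell^5,\quad\theta=z^{3m},\quad t=\lceil n/\ell^3\rceil .$$
Note that $\zeta$ is smaller than any fixed power of $1/\log n$, while $\theta=n^{-o(1)}$.

Given families $\mathcal T,\mathcal V$ and sets $S,B\subseteq V$, we say that a triple $Z$ *obstructs* $(S,B)$ if the following two conditions hold:

- $Z\cap B=\emptyset$;
- for some matching $M\subseteq\mathcal V$ avoiding $B\cup Z$, the set $S\cup Z\cup V(M)$ is not matchable in $\mathcal T$.

Let $k=\lceil2\theta^{-2}\log n\rceil$. A family is *describable* if, for some $\mathcal T,\mathcal V$ of size at most $n^{1.1}$ and some $k$ pairs $(S_j,B_j)$, it consists of the triples that obstruct at most $2\theta k$ of these pairs.

This notion does not involve $G$, and there are at most $\exp(n^{1.2})$ describable families. These short descriptions play the role that fingerprints play in the container method [2, 17] and in [15].

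We assume (G1), (G2), (P1), and (P2) for $\alpha_1$ and $\alpha_2$. We also assume (G3) for the $\exp(n^{1.2}+O(n))$ families that occur in the next proof.

### 5.1. Two kinds of requests

A triangle is *spoiled* if either player has claimed one of its edges. The *damage* of a vertex is the number of spoiled triangles at it. By (G1), one move adds at most $3\log n$ to the total damage, and one quick win adds at most $18\log^2n$.

**Claim 15** (global requests). *Suppose that at most $n^{1.2}$ edges are claimed, and that $\mathcal Z$ is describable but not rich. Then one quick win gives Maker a triangle outside $\mathcal Z$.*

*Proof.* Suppose first that some set $T$ of $\lfloor n^{0.9}\rfloor$ vertices avoids $U(\mathcal Z)$. At least $(1/2-\delta-o(1))n^2|T|$ triples outside $\mathcal Z$ have exactly one vertex in $T$. Apply (G3) to them and compare with (G1). The total damage is $o(|T|\Delta)$, so some $v\in T$ lies in at most $2\delta\Delta$ triangles that are spoiled or belong to $\mathcal Z$. Now use (P1).

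Otherwise, for some $i\in\{1,2\}$, some $\alpha_i$-pattern $\mathcal P$ has $|\mathcal P\cap\mathcal Z|<\xi(\alpha_i)n^3$. Apply (G3) to the complement of $\mathcal P\cap\mathcal Z$ and compare with (G1). It follows that $\mathcal P\cap\mathcal Z$ contains at most $(\xi(\alpha_i)+o(1))p^3n^3$ triangles. Only $o(p^3n^3)$ triangles are spoiled, so (P2) applies. ∎

Maker also guards individual vertices. To *secure* $v$, she wins $D$ triangles at $v$ by successive quick wins among the unspoiled triangles at $v$. These triangles meet only in $v$. After every request, global or local, she applies the following rule: while some unsecured vertex has damage at least $\delta\Delta$, she secures one of largest damage.

**Claim 16** (local requests). *Maker can always follow this rule, and $N$ requests then take at most $6N\log n$ rounds in total. Moreover, if $v\notin B$ and $|N_G(v)\cap B|<D$, she can serve a request for a triangle at $v$ that avoids $B$.*

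*Proof.* We use the box game argument of [6]. A request, or the securing of one vertex, adds at most $b=18D\log^2n$ to the total damage.

Let $v_1,\dots,v_j$ be the first $j$ vertices chosen after some request. Let $e_i$ be the average of $(\text{damage}-\delta\Delta)_+$ over $v_i,\dots,v_j$ at the moment when $v_i$ is chosen. Then $e_1\le b/j$. Since $v_i$ has the largest damage, $e_{i+1}\le e_i+b/(j-i)$. So while $v_j$ is being secured, its damage is at most $\delta\Delta+b(2+\log n)\le2\delta\Delta$, and (P1) applies.

If $s$ vertices have been secured, then $s\delta\Delta\le18(N+sD)\log^2n$. This gives $sD\le N$, and hence the bound on the number of rounds.

Consider now a local request. If $v$ is secured, one of its $D$ triangles avoids $B$. Otherwise at most $\delta\Delta+D\log n\le2\delta\Delta$ triangles at $v$ are spoiled or meet $B$, and (P1) applies. ∎

### 5.2. Virtual triangles

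Maker keeps a family $\mathcal T$ of triangles that she owns and a family $\mathcal V$ of *virtual* triangles. Both are initially empty. Virtual triangles are arbitrary triples and need not be triangles of $G$.

Call $S\subseteq V$ *tame* if $|S|\le\zeta n$ and every vertex has at most $D/4+3$ neighbours in $S$. For tame $S$ define
$$B(S)=S\cup\bigcup_{v\in\operatorname{hv}(S)}N_G(v),\qquad w(S)=z^{|S|}n^{|\operatorname{hv}(S)|}.$$
By (G1) and (G2), $|B(S)|\le\zeta n\log^6n$ and $w(S)\le(2z)^{|S|}$.

Let $\mathcal F$ consist of all tame sets $S$ such that
$$S\cup V(M)\text{ is matchable in }\mathcal T\text{ for every matching }M\subseteq\mathcal V\text{ avoiding }B(S),\tag{4}$$
and let $\Phi=\sum_{S\in\mathcal F}w(S)$. Initially $\mathcal F=\{\emptyset\}$ and $\Phi=1$. We always have $\Phi\le2^n$, and we shall maintain $\Phi\ge e^{-\zeta^2n}$.

Fix a triple $Z$, and consider the sets $S\in\mathcal F$ with $B(S)\cap Z=\emptyset$. Call such a set *exceptional for $Z$* if

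- $|S|>\zeta n-3$, or
- $S\cup Z\in\mathcal F$ and $\operatorname{hv}(S\cup Z)\ne\operatorname{hv}(S)$.

Sets of the first kind have total weight at most $\sum_{s>\zeta n-3}\binom ns(2z)^s\le e^{-\zeta n}$. Sets of the second kind satisfy $w(S\cup Z)\ge nz^3w(S)$, so their total weight is at most $\Phi/(nz^3)$. Altogether the exceptional sets weigh at most $\theta\Phi/2$.

If $S$ is not exceptional, then $S\cup Z$ is tame, because $Z$ contains no neighbour of $\operatorname{hv}(S)$. Moreover,
$$Z\text{ obstructs }(S,B(S))\iff S\cup Z\notin\mathcal F.\tag{5}$$
This holds because $B(S\cup Z)\supseteq B(S)\cup Z$, with equality when $S\cup Z\in\mathcal F$.

Let $x(Z)\Phi$ be the total weight of those $S\in\mathcal F$ for which $Z$ obstructs $(S,B(S))$. Sample $k$ sets from $\mathcal F$ with probabilities proportional to $w$. By Hoeffding's inequality, some outcome estimates every $x(Z)$ to within $\theta$. As long as $|\mathcal T|,|\mathcal V|\le n^{1.1}$, we thus obtain a describable family $\mathcal Z$ with
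$$x(Z)\le3\theta\ \text{ for }Z\in\mathcal Z,\qquad x(Z)\ge\theta\ \text{ for }Z\notin\mathcal Z.\tag{6}$$

**Strategy.** Maker draws independent random *blocks* $Q_1,\dots,Q_t\subseteq V$, each containing every vertex independently with probability $\ell^2/t$. Until all blocks are used, she chooses $\mathcal Z$ as in (6) by a fixed rule and makes one of two steps.

- **Real step.** If $\mathcal Z$ is not rich, she wins a triangle $Z\notin\mathcal Z$ by a global request and adds it to $\mathcal T$.
- **Virtual step.** If $\mathcal Z$ is rich, she takes the next block $Q_i$. If $|Q_i|\le2m$, she adds to $\mathcal V$ all triples of $\mathcal Z$ inside $Q_i$. No move is played.

**Claim 17.** *A real step multiplies $\Phi$ by at least $1+z^3\theta/2$. A virtual step multiplies it by at least $1-\zeta^2$.*

*Proof.* A real step removes nothing from $\mathcal F$. The non-exceptional sets $S$ obstructed by $Z$ weigh at least $\theta\Phi/2$. By (5), the sets $S\cup Z$ were not in $\mathcal F$ before the step. They are in $\mathcal F$ afterwards, since now $Z\in\mathcal T$. As $w(S\cup Z)\ge z^3w(S)$, the first assertion follows.

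Now consider a virtual step with $|Q_i|\le2m$. Call $S'\in\mathcal F$ *bad* if it is obstructed by, or exceptional for, one of the new triples. The bad sets weigh at most $(2m)^3\cdot4\theta\Phi$.

Suppose that $S\in\mathcal F$ and that no set $S\cup A$ with $A\subseteq Q_i\setminus S$ is bad. Let $M'$ be a matching of new triples avoiding $B(S)$. Adding its triples one at a time and using (5), we see that $S\cup V(M')$ lies in the old $\mathcal F$, and that $B(S\cup V(M'))=B(S)\cup V(M')$. Applying (4) to $S\cup V(M')$ shows that $S$ still satisfies (4) after the step.

Since $w(S)\le z^{-|A|}w(S\cup A)$, the weight lost is at most
$$(2/z)^{2m}\cdot32m^3\theta\Phi=32m^3(4z)^m\Phi\le\zeta^2\Phi.\qquad∎$$

There are $t$ virtual steps, so indeed $\Phi\ge(1-\zeta^2)^t\ge e^{-\zeta^2n}$ throughout. As $\Phi\le2^n$, there are at most $4n/(z^3\theta)=n^{1+o(1)}$ real steps. Also $|\mathcal V|\le(2m)^3t$. All the size assumptions made above therefore hold, and the process ends with $\mathcal F\ne\emptyset$. Fix $S\in\mathcal F$.

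### 5.3. Good blocks

We generate the blocks from independent uniform variables $X_{v,i}\in[0,1]$, putting $v\in Q_i$ if $X_{v,i}\le\ell^2/t$. The indices of the smallest and second smallest of $X_{v,1},\dots,X_{v,t}$ are the *home* and the *second home* of $v$. Independently, each vertex is a *connector* with probability $1/\ell$.

Let $H_i$ be the set of vertices with home $i$. Let $A_i$ consist of $H_i$ and the connectors with second home $i$. W.h.p. $|A_i|\le\log n$ for all $i$, and every vertex lies in at most $\log n$ blocks. Call $i$ *good* if:

- (a) $|Q_i|\le2m$, $A_i\subseteq Q_i$, and $A_i$ contains at most $4\ell^2$ connectors;
- (b) every $Y\subseteq Q_i$ with $3\mid|Y|$ and $|Y\triangle H_i|\le5\ell^2$ is matchable in $\mathcal V$;
- (c) $Q_i\cap B(S)=\emptyset$.

Let $\Gamma$ be the multigraph on $[t]$ in which every connector is an edge joining its two homes.

**Claim 18.** *W.h.p. there is a set $I$ of good indices with $|I|\ge(1-\sqrt\zeta)t$ such that every $J\subseteq I$ with $|J|\le|I|/2$ sends at least $10|J|$ edges of $\Gamma$ to $I\setminus J$.*

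*Proof.* By Chernoff's inequality, (a) fails with probability $e^{-\Omega(\ell^2)}$.

For (b), let $L_v$ be the number of blocks containing $v$. Given all the blocks, the vertices $v\in Q_i$ lie in $H_i$ independently, with probabilities $1/L_v$. Couple $H_i\cap Q_i$ with a set $H_i^0$ that contains each vertex of $Q_i$ independently with probability $\ell^{-2}$.

With probability $1-e^{-\Omega(\ell^2)}$, (a) holds, all $v\in Q_i$ have $L_v=(1\pm\eta/20)\ell^2$, and
$$|H_i\triangle H_i^0|\le\eta\ell^3/4,\qquad\ell^3/2\le|H_i^0|\le2\ell^3.$$
The rich family $\mathcal Z$ used for $Q_i$ is determined by the earlier blocks, so it is independent of $(Q_i,H_i^0)$. We have $Q_i\subseteq U(\mathcal Z)$ with probability at least $1-mn^{-0.1}$. By Lemma 12, (b) fails with probability $e^{-\Omega(\ell^2)}$.

By Markov's inequality, w.h.p. at most $\zeta t$ indices violate (a) or (b). At most $\zeta n\log^7n$ indices violate (c). So the indices that are not good number at most $\sqrt\zeta t/2$, and they meet at most $\sqrt\zeta t/2$ edges of $\Gamma$.

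For $J\subseteq[t]$ with $\sqrt\zeta t/2\le|J|\le2t/3$, the number of edges leaving $J$ is binomial with mean at least $\ell^2|J|/2$. There are $e^{O(\ell^{3/2}|J|)}$ sets of size $|J|$. So w.h.p. at least $\ell^2|J|/4$ edges leave every such $J$.

Start with all good indices, and repeatedly delete a set $J$ that violates the required expansion. Suppose that the union $J^*$ of the deleted sets reaches size $\sqrt\zeta t/2$. At the first such moment $|J^*|\le2t/3$, and at most $11|J^*|$ edges leave $J^*$. This is a contradiction, so the deletions stop earlier and leave the required set $I$. ∎

### 5.4. Completing the factor

Let $X$ be the set of vertices outside $S$ whose home is not in $I$. Then $|X|\le\sqrt\zeta\,n\log n$. Maker covers $X$ by disjoint triangles, using local requests.

At any moment, let $F$ consist of the vertices of the triangles chosen so far for this purpose, together with every set $A_i\setminus X$ that meets one of them. She picks an uncovered $v\in X$, from $\operatorname{hv}(F)$ if possible, and requests a triangle at $v$ that avoids $S\cup F$.

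Each triangle adds at most $5\log n$ vertices to $F$. So $|F|\le5\sqrt\zeta\,n\log^2n$, and (G2) gives $|\operatorname{hv}(F)|\le D/(20\log n)$ throughout. Once $v$ enters $\operatorname{hv}(F)$, it therefore waits for at most $D/(20\log n)$ requests. When its turn comes,
$$|N_G(v)\cap(S\cup F)|\le(D/4+3)+(D/4+5\log n)+D/4<D.$$
By Claim 16 all these requests can be served. Each set $A_i\setminus X$ loses at most two vertices to them.

Let $W$ be the set of vertices outside $S$ that are still uncovered. Since $S$ is matchable, $3$ divides $|W|$. All vertices of $W$ have their home in $I$.

Delete the covered connectors from $\Gamma[I]$. This removes at most two edges at each index, so by Claim 18 the remaining multigraph is 8-edge-connected. Assign every vertex of $W$ that is not one of its edges to its home. By Theorem 7, we can assign each of its edges to one of its two ends so that every $i\in I$ receives a set $Y_i$ of size divisible by $3$.

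By (a), $Y_i\subseteq Q_i$ and $|Y_i\triangle H_i|\le4\ell^2+2$. By (b) and (c), $W$ is therefore the vertex set of a matching in $\mathcal V$ that avoids $B(S)$. By (4), $S\cup W$ is matchable in $\mathcal T$. Together with the triangles that cover $X$, this is a triangle factor in Maker's graph.

She has served $n^{1+o(1)}$ requests, and so has played $n^{1+o(1)}$ rounds. Her random strategy succeeds w.h.p. against every fixed strategy of Breaker, which proves the 1-statement. ∎

## 6. Proof of the 0-statement of Theorem 2

Let $p=(1-\varepsilon)n^{-1/2}$ and fix a vertex $v$. Its neighbourhood induces a random graph on $(1+o(1))np$ vertices whose expected degree tends to $(1-\varepsilon)^2<1$. W.h.p. every component of this graph has at most one cycle [9]. We can then assign to each of its edges $uw$ an endpoint $w$ so that no endpoint is used twice.

Breaker pairs $uw$ with $vw$. These pairs are disjoint, and every triangle at $v$ contains one. By answering within pairs, he keeps $v$ out of all of Maker's triangles. ∎

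## 7. Proof of Theorem 3

We quote two results. Here $K_{r+1}^-$ denotes $K_{r+1}$ minus an edge.

**Lemma 19** ([13, Lemma 4.2]). *For $r\ge4$ and $\beta>0$ there is $\alpha>0$ such that the following holds for large $n$ divisible by $r$ and $q\ge n^{-1/3}$. A graph on $n$ vertices has a $K_r$-factor if:*

1. *its minimum degree is at least $nq/2$, and for all disjoint $X,Y$ with $|X|\ge\log n/q$ and $|Y|\ge\alpha n$, some vertex of $X$ has at least $|Y|q/2$ neighbours in $Y$;*
2. *every set of at least $\alpha nq$ neighbours of a vertex contains a $K_{r-1}$;*
3. *any $r+1$ disjoint sets of size at least $n^{1-\beta}$ span a $K_{r+1}^-$ with one vertex in each.*

The second is a standard consequence of the KŁR theorem [2, 17]. It follows as in [13, Lemmas 3.3 and 3.4], with the density constant $1/2$ replaced by $1/3$.

**Lemma 20.** *For every graph $F$ with $m_2(F)\ge2$ there are $\varepsilon,B>0$ such that, for $n^{-1/m_2(F)}\le p\le\log^{-2}n$, w.h.p. the following holds. Let $V_1,\dots,V_{v_F}$ be disjoint sets of equal size $s\ge Bp^{-m_2(F)}$. Suppose that a subgraph of $G_{n,p}$ has $(1/2\pm\varepsilon)p|X||Y|$ edges between any subsets $X,Y$ of different parts with $|X|,|Y|\ge\varepsilon s$. Then it contains a copy of $F$ with one vertex in each part.*

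**Maker's strategy.** Since $m_2(K_{r+1}^-)<(r+2)/2$, we can fix $\beta>0$ with $2m_2(K_{r+1}^-)/(r+2)<1-\beta$. Take $\alpha$ from Lemma 19, and let $p=Cn^{-2/(r+2)}$ and $q=p/2$.

Consider all disjoint $X,Y$ such that either both have size at least $\log^2n/p$, or $|X|\ge\log n/p$ and $|Y|\ge\alpha n$. There are $e^{o(p|X||Y|)}$ such pairs of given sizes, so w.h.p. each spans $(1+o(1))p|X||Y|$ edges. By Lemma 4, Maker can claim a $(1/2+o(1))$-fraction of the edges of every such pair and of the edges at every vertex.

This gives condition 1. Condition 3 follows from Lemma 20 and the choice of $\beta$. Condition 2 follows from Lemma 20 with $F=K_{r-1}$, because $m_2(K_{r-1})=r/2$ and $\alpha nq/r\ge Bp^{-r/2}$ for large $C$.

**Breaker's strategy.** By monotonicity we may assume that $n^{-2/(r+2)}/\log n\le p\ll n^{-2/(r+2)}$. Fix a vertex $v$. Its neighbourhood induces a random graph $L=G_{m,p}$ with $m=(1+o(1))np$, and $p\ll m^{-2/r}$. For $r\ge5$, Theorem 1 lets Breaker prevent every $K_{r-1}$ in $L$, and so he wins.

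Let $r=4$, so that $mp^2\to0$. We show that w.h.p. every family $\mathcal T$ of triangles of $L$ satisfies
$$2|\mathcal T|\le|E(\mathcal T)|+|V(\mathcal T)|.\tag{7}$$
Identify a vertex $u$ of $L$ with the edge $vu$. Hall's theorem then provides disjoint pairs of edges, one in each $K_4$ at $v$, and Breaker wins by pairing.

A *$j$-piece* is a graph built from one edge by two operations: joining a new vertex to both ends of an edge, and adding an edge between existing vertices. The second operation is used exactly $j$ times. A $j$-piece on $s$ vertices has $2s-3+j$ edges, and for $j\le3$ there are $e^{O(s)}$ such pieces up to isomorphism. So for $1\le j\le3$, the expected number of them in $L$ is at most $m^{1-(j-1)/2}\kappa^s$, where $\kappa=o(1)$.

Consider unions of edge-disjoint pieces with $1\le j\le3$, each of which meets the earlier ones. There are $e^{O(S)}$ tree-like ways to glue pieces of total size $S$. Each further 1-piece attached at one vertex contributes a factor $\kappa^s$ to the expected count, and a 2-piece contributes $m^{-1/2}\kappa^s$. Attaching a piece at several vertices costs an extra factor $e^{O(S)}/m$. Summing over $S$, we find that w.h.p. $L$ has no 3-piece, every such union has at most one 2-piece, and each piece meets the earlier ones in a single vertex.

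Now let $\mathcal T$ be a minimal family violating (7). Its union is connected, and no triangle has two edges that lie in no other triangle of $\mathcal T$. Split $\mathcal T$ into classes connected through shared edges. Each class spans a $j$-piece. Here $j\ge1$, because the last triangle of a 0-piece has two private edges.

The first operation creates one triangle. A vertex added by it is never a common neighbour of two earlier non-adjacent vertices. Hence the first extra edge creates at most two triangles, and the second at most three.

- A 1-piece on $s\ge4$ vertices has $2s-2$ edges and at most $s$ triangles. It satisfies (7) even if one of its vertices is not counted.
- A 2-piece has $2s-1$ edges and at most $s+3$ triangles, which gives (7) for $s\ge7$. For $s=5$ it has $7$ triangles. For $s=6$ it has $11$ edges and minimum degree at least two, and so at most $8$ triangles. Thus (7) holds in these cases too.

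Adding up over the pieces, starting with the 2-piece if there is one, we find that $\mathcal T$ satisfies (7). This contradiction completes the proof. ∎

Our methods do not decide whether the thresholds in Theorem 3 are sharp. As far as we know, the same question is also open for Theorem 1.
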